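% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\TagsOnRight
\define\A{{\Cal A}}
\define\BB{{\Cal B}}
\define\F{{\Cal F}}
\define\RR{{\Cal R}}
\define\LL{{\Cal L}}
\define\Hom{\operatorname{Hom}}
\define\id{\operatorname{id}}
\topmatter
\title A short proof of Xu's theorem on Jones-Wassermann subfactors
\endtitle
\abstract
We give a short proof of Xu's theorem that the multi-interval
Jones-Wassermann subfactors of $LSU(n)$ have finite depth, together with his
formulas for the index and the dual principal graph. We compress Araki duality
for free fermions to the vacuum sector and then average over a
finite-dimensional family of completely positive maps. All levels and all
numbers of intervals are treated at once. Neither conformal inclusions nor a
classification of the representations of the net is needed.
\endabstract
\endtopmatter

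\document

\heading \S0. Introduction \endheading

Fix $G=SU(n)$, $n\geq 2$, and a level $m\geq 1$. The irreducible positive
energy representations $\pi_\lambda$ of the loop group $LG$ at this level are
labelled by a finite set $\Delta$. Let $E\subset S^1$ be a union of $\ell$
intervals with disjoint closures. Loops supported in $E$ commute with loops
supported in the complement $E^c$, and this gives the Jones-Wassermann
subfactor
$$
\pi_\lambda(L_EG)''\subset \pi_\lambda(L_{E^c}G)'.
$$

For $\ell=1$, Wassermann \cite{W} proved that the index is finite, equal to
$d_\lambda^2$ where $d_\lambda$ is the quantum dimension, and he computed the
fusion rules. Building on this, Xu \cite{X, Theorem 3.5} proved for every
$\ell$ that the subfactor has finite depth and index
$d_\lambda^2(\sum_\mu d_\mu^2)^{\ell-1}$, and he found its dual principal
graph. The difficulty is the upper bound on the index: one must show that
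$\pi_0(L_{E^c}G)'$ contains nothing unexpected.

We know of two routes to this bound. Xu's passes through the conformal
inclusions $U(1)\times SU(n)\subset U(n)$ and
$SU(m)\times SU(n)\subset SU(mn)$. It needs the level-rank branching rules and
$S$-matrix identities, a graded split property, a study of the non-local
$U(1)$ theories at odd level, and a separate treatment of level one. The
general theorems of Kawahigashi, Longo and M\"uger \cite{KLM} and of Longo
\cite{L2} streamline this route, but a finite index inclusion of nets must
still be supplied.

The second route classifies all representations of the net of local algebras,
for which see Henriques \cite{He}. It then applies the dichotomy theorem of
Longo and Xu \cite{LX}, proved with solitons and permutation orbifolds, and
finally the structure theory of \cite{KLM}. This route reaches many more
models. See \cite{Gui} for all loop groups and the recent preprint \cite{O}
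for strongly rational unitary vertex operator algebras.

Here we prove Xu's theorem in full without any of these tools. Besides
standard subfactor theory, we use four results: Wassermann's one-interval
theory, the split property, Araki duality, and the formula for the eigenvalues
of a monodromy operator. All four are also background in \cite{X} and are
independent of that paper.

The argument runs as follows. Put $\A(E)=\pi_0(L_EG)''$, and let $\BB(E)$ be
obtained from $\A(E)$ by adjoining the operators that move the charges
$\lambda\in\Delta$ between components of $E$. Cutting Araki duality down by a
single projection gives the middle inclusion in
$$
\A(E)\subset \BB(E^c)'\subset \BB(E)\subset \A(E^c)'.
$$
A Ces\`aro mean in a finite-dimensional convex set gives a normal expectation
of $\A(E^c)'$ onto $\BB(E^c)'$. This expectation maps $\BB(E)$ into $\A(E)$,
because every nontrivial charge has nontrivial monodromy with the vector
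representation. So the first inclusion is an equality, and by symmetry so is
the last. The theorem can then be read off.

Several ingredients are borrowed. Taking fermionic duality as the starting
point and detecting non-local operators by monodromy are both ideas of
\cite{X}. Compression of fermions to irreducible summands is Wassermann's
method for one interval \cite{W}. The algebra $\BB(E)$ and the elementary
lemmas of \S3.1, which we reprove, are known from \cite{X, \S3.2},
\cite{LRe} and \cite{KLM}; see also \cite{GR}. Expectations arise as averages
of completely positive maps in Bischoff's hypergroup actions \cite{B}, and our
fixed point argument is the usual one for such maps. Commutation relations
between the non-local operators of complementary regions are a theme of
\cite{CHMP}. What we have not found elsewhere is the direct proof of
$\BB(E^c)'\subset\BB(E)$, and its combination with an averaging argument that
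does not presuppose finite index.

In \S1 and \S2 we state the quoted results and make one computation with
conformal weights. The proof occupies \S3 and ends with the main result,
Theorem 3.5. In \S4 we comment on the scope of the method.

Our conventions are these. An {\it interval} is an open, connected, non-empty,
non-dense subset of $S^1$. An {\it $\ell$-interval} is a union of $\ell$
intervals with disjoint closures; in \cite{X} it is called
$(\ell-1)$-disconnected. The interior $E^c$ of the complement of an
$\ell$-interval $E$ is again an $\ell$-interval, and its components are the
{\it gaps} of $E$. We write $\LL G$ for the level $m$ central extension of
$LG$, and $\LL_EG$ for the preimage of the group $L_EG$ of loops that are
trivial on $E^c$.

\heading \S1. Preliminaries \endheading

\subheading{1.1. Sectors and index}

Let $\sigma,\tau:N\to M$ be unital normal homomorphisms of type III factors
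with separable preduals. Put
$$
\Hom(\sigma,\tau)=\{t\in M: t\sigma(x)=\tau(x)t \text{ for all } x\in N\},
$$
and let $\langle\sigma,\tau\rangle$ be the dimension of this space. The sector
$[\sigma]$ is the class of $\sigma$ modulo inner automorphisms of $M$. The
statistical dimension $d(\sigma)$ is the square root of the minimal index of
$\sigma(N)\subset M$.

We use the following standard facts \cite{L1}, \cite{LRo}. The function $d$ is
additive and multiplicative. If $d(\sigma)<\infty$, then $\sigma$ is a finite
direct sum of irreducibles, and it has a conjugate $\bar\sigma$ of the same
dimension. Frobenius reciprocity
$\langle\sigma\eta,\tau\rangle=\langle\eta,\bar\sigma\tau\rangle$ holds, and
there are
$$
r\in\Hom(\id,\bar\sigma\sigma),\quad \bar r\in\Hom(\id,\sigma\bar\sigma)
\quad\text{with}\quad \sigma(r^*)\bar r=1. \tag 1.1
$$
An inclusion $N\subset M$ has finite index if there are a faithful normal
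conditional expectation $P:M\to N$ and finitely many $v_j\in M$ such that
$$
x=\sum_j P(xv_j^*)v_j \qquad\text{for all } x\in M; \tag 1.2
$$
see \cite{PP}, \cite{Ko}.

\subheading{1.2. Localized representations and monodromy}

Let $I\mapsto\A(I)$ be an irreducible local M\"obius covariant net on its
vacuum space $H$, as in \cite{GL}. It satisfies Haag duality
$\A(I)'=\A(I^c)$. A representation $\lambda$ of the net on $H$ is
{\it localized} in $I$ if it is the identity on $\A(I^c)$. For every interval
$K\supset I$ it then restricts to an endomorphism $\lambda_K$ of $\A(K)$. If
$\lambda$ is irreducible and covariant with positive energy, $h_\lambda$
denotes its lowest energy.

Cut an interval $L$ at two points into consecutive intervals $J,I,\tilde J$.
Let $\lambda$, $\mu$, $\nu$ be irreducible covariant representations of
positive energy and finite index, localized in $I$, $J$, $L$ respectively. Let
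$w\in\A(L)$ be a unitary such that $\operatorname{Ad}w\circ\mu$ is localized
in $\tilde J$. By definition, the two braiding operators from $\lambda\mu$ to
$\mu\lambda$ are then $1$ and $w^*\lambda_L(w)$. So $w^*\lambda_L(w)$ is the
monodromy operator or its inverse.

By \cite{FRS}, the monodromy acts on $\Hom(\nu_L,\lambda_L\mu_L)$ as the
statistics phase of $\nu$ divided by those of $\lambda$ and $\mu$. By the spin
and statistics theorem \cite{GL}, these phases are the numbers $e^{2\pi ih}$.
We need only the following consequence:
$$
\lambda_L(w)=w \ \text{ and }\ \langle\nu_L,\lambda_L\mu_L\rangle\neq0
\quad\Longrightarrow\quad h_\nu-h_\lambda-h_\mu\in\Bbb Z. \tag 1.3
$$

\heading \S2. Representations of $LSU(n)$ \endheading

\subheading{2.1. The one-interval theory}

The set $\Delta$ consists of the integer signatures $f_1\geq\dots\geq f_n$
with $f_1-f_n\leq m$, taken modulo $(1,\dots,1)$. The zero signature labels
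the vacuum representation $(\pi_0,H)$, and $\omega=(1,0,\dots,0)$ labels the
vector representation. Let $S$ be the Kac-Peterson matrix \cite{K} and put
$d_\lambda=S_{0\lambda}/S_{00}$. Unitarity of $S$ gives
$\sum_\lambda d_\lambda^2=S_{00}^{-2}$. We write
$N^\nu_{\lambda_1\cdots\lambda_k}$ for the coefficient of $\nu$ in the product
$\lambda_1\cdots\lambda_k$ in the Verlinde ring.

Put $\A(E)=\pi_0(\LL_EG)''$. On intervals this is a net as in \S1.2, and the
$\pi_\lambda$ are covariant representations of it \cite{GF}, \cite{W}. The
next statement collects results from \S17 and Chapter V of \cite{W}, in the
language of sectors.

\proclaim{Theorem 2.1 (Wassermann)}
\roster
\item"(a)" For an interval $I$, the algebra $\A(I)=\A(I^c)'$ is the
hyperfinite factor of type III$_1$.
\item"(b)" (Strong additivity.) If $I_1$ and $I_2$ are obtained by deleting a
point from an interval $I$, then $\A(I)=\A(I_1)\vee\A(I_2)$.
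\item"(c)" For each interval $I$, every $\pi_\lambda$ has a unitarily
equivalent copy on $H$ that is localized in $I$, that is, agrees with $\pi_0$
on $\LL_{I^c}G$.
\item"(d)" For an interval $K\supset I$, the resulting sectors $[\lambda_K]$,
$\lambda\in\Delta$, are irreducible, distinct and closed under conjugation.
They satisfy $d(\lambda_K)=d_\lambda$ and
$[\lambda_K\mu_K]=\sum_\nu N_{\lambda\mu}^\nu[\nu_K]$. In particular,
$[\lambda_K\omega_K]$ is the sum of the $[\nu_K]$ with $\nu\in\Delta$ obtained
by adding one box to $\lambda$.
\endroster
\endproclaim

By Haag duality, $[\lambda_K]$ does not depend on the choice of $I\subset K$
or of the localized copy.

The net also has the {\it split property} \cite{BDF}, \cite{GF}: if
$I_1,\dots,I_\ell$ are the components of an $\ell$-interval $E$, then
multiplication extends to an isomorphism
$$
\A(I_1)\,\bar\otimes\cdots\bar\otimes\,\A(I_\ell)\cong\A(E). \tag 2.1
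$$

\subheading{2.2. Conformal weights}

\proclaim{Lemma 2.2.1} For every $\lambda\neq0$ in $\Delta$ there is
$\nu\in\Delta$ with $N_{\lambda\omega}^\nu\neq0$ and
$h_\nu-h_\lambda-h_\omega\notin\Bbb Z$.
\endproclaim

\demo{Proof} Let $\lambda$ have signature $f$ with $f_n=0$, and put
$|f|=\sum f_i$. The Sugawara formula \cite{K} reads
$$
2(n+m)h_\lambda=\sum_i f_i(f_i+n+1-2i)-|f|^2/n .
$$
Let $j$ be the least index with $f_j=0$, so that $2\leq j\leq n$. Adding a box
in row $j$ gives some $\nu\in\Delta$, and the formula yields
$$
h_\nu-h_\lambda-h_\omega=-\frac{j-1+|f|/n}{n+m}.
$$
Since $|f|/n<m$, this number lies strictly between $-1$ and $0$. \qed
\enddemo

\subheading{2.3. Free fermions}

Let $F$ be the fermionic Fock space of $L^2(S^1,\Bbb C^n\otimes\Bbb C^m)$,
polarized by the Hardy projection. Let $\F(E)$ be the von Neumann algebra
generated by the fields $a(\xi)$ with $\xi$ supported in $E$. Let $\kappa$ be
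the operator equal to $1$ on even vectors and to $i$ on odd vectors.

By Chapter I of \cite{W}, there is a representation $\pi$ of $\LL G$ on $F$
that commutes with $\kappa$ and satisfies $\pi(g)a(\xi)\pi(g)^*=a(g\xi)$. It
is a direct sum of copies of the $\pi_\lambda$, $\lambda\in\Delta$, and it
contains $\pi_0$. The multiplicities will play no role.

Araki duality (\cite{A}, \cite{W, \S13}) identifies the twisted commutant of
the algebra of a one-particle subspace with the algebra of the orthogonal
subspace. As $L^2(E^c)^\perp=L^2(E)$ for any number of components, it gives
$$
\F(E^c)'=\kappa^{-1}\F(E)\kappa \tag 2.2
$$
for every $\ell$-interval $E$.

\heading \S3. Multi-interval subfactors \endheading

\subheading{3.1. The algebra of charged operators}

Let $E=I_1\cup\dots\cup I_\ell$ be an $\ell$-interval. Put $N=\A(E)$ and
$M=\A(E^c)'$, and let $\iota:N\to M$ be the inclusion. By (2.1), both algebras
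are hyperfinite factors of type III$_1$. By Theorem 2.1(a) and (b),
$$
N'\cap M=(\A(E)\vee\A(E^c))'=(\A(I_1)\vee\A(I_1^c))'=\Bbb C. \tag 3.1
$$

For each $\lambda$ and $i$, fix a copy $\lambda^{(i)}$ of $\pi_\lambda$
localized in $I_i$, with $0^{(i)}=\pi_0$. Through (2.1), each
$(\lambda_1,\dots,\lambda_\ell)\in\Delta^\ell$ gives an endomorphism
$\sigma=\lambda_1\otimes\dots\otimes\lambda_\ell$ of $N$. Let $\Sigma$ be the
finite set of these endomorphisms.

The members of $\Sigma$ are irreducible, since the relative commutant of a
tensor product of inclusions is the tensor product of the relative commutants.
They are pairwise inequivalent, since the slices of an intertwiner in the
$i$-th tensor factor intertwine the $i$-th entries. By Theorem 2.1(d),
products and conjugates of members of $\Sigma$ are equivalent to finite direct
sums of members of $\Sigma$, and
$d(\sigma)=d_{\lambda_1}\cdots d_{\lambda_\ell}$.

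Choose one gap, and let $K\supset E$ be its complementary interval. Then
$\sigma$ is the restriction to $N$ of the endomorphism
$\sigma_K=(\lambda_1^{(1)})_K\cdots(\lambda_\ell^{(\ell)})_K$ of $\A(K)$.

\proclaim{Lemma 3.1.1} For $\sigma,\tau\in\Sigma$ we have
$\Hom(\iota\sigma,\iota\tau)=\Hom(\sigma_K,\tau_K)$.
\endproclaim

\demo{Proof} Let $C$ be generated by the algebras of the gaps inside $K$. Then
$M=\A(K)\cap C'$ by Haag duality, and $\A(K)=N\vee C$ by strong additivity.
Both $\sigma_K$ and $\tau_K$ fix $C$ pointwise. So an element of $\A(K)$
intertwines them exactly when it commutes with $C$ and intertwines their
restrictions to $N$. \qed
\enddemo

Define
$$
W_\sigma=\Hom(\iota,\iota\sigma)=\{v\in M: vx=\sigma(x)v
\text{ for all } x\in N\}.
$$
By the lemma and Theorem 2.1(d),
$$
\dim W_\sigma=N^0_{\lambda_1\cdots\lambda_\ell}. \tag 3.2
$$
By (3.1), $v^*v'$ is a scalar for $v,v'\in W_\sigma$. Thus $W_\sigma$ is a
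finite-dimensional Hilbert space whose unit vectors are isometries.

Let $\BB_0$ be the linear span of the sets $NW_\sigma$, $\sigma\in\Sigma$, and
let $\BB(E)$ be its $\sigma$-weak closure. Then $N\subset\BB(E)\subset M$. By
a {\it transporter} for $E$ we mean a unitary on $H$ that intertwines two of
the representations $\lambda^{(i)}$ and $\lambda^{(j)}$.

\proclaim{Lemma 3.1.2} $\BB(E)$ is a von Neumann algebra, and it contains all
transporters for $E$.
\endproclaim

\demo{Proof} Suppose that $\eta=\sum_k s_k\sigma_k(\cdot)s_k^*$ is a finite
direct sum, with $\sigma_k\in\Sigma$ and isometries $s_k\in N$. Then every
$u\in\Hom(\iota,\iota\eta)$ lies in $\BB_0$, because
$$
u=\sum_k s_ku_k,\qquad u_k=s_k^*u\in W_{\sigma_k}. \tag 3.3
$$
For $v\in W_\sigma$, $v'\in W_\tau$ and $x,x'\in N$, we have
$xvx'v'=x\sigma(x')vv'$ and $vv'\in\Hom(\iota,\iota\sigma\tau)$. So $\BB_0$ is
an algebra.

For $t\in\Hom(\iota\sigma,\iota\tau)$, formula (1.1) gives
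$$
t=t\sigma(r^*)\bar r=\tau(r^*)\,t\bar r,\qquad
t\bar r\in\Hom(\iota,\iota\tau\bar\sigma).
$$
Hence $t\in\BB_0$. This applies to $t=v^*$, so $\BB_0$ is a $*$-algebra. It
also applies to any transporter. Indeed, $\lambda^{(i)}$ and $\lambda^{(j)}$
both agree with $\pi_0$ on every gap, so a transporter lies in $M$. It
intertwines the two members of $\Sigma$ that have $\lambda$ in position $i$,
respectively $j$, and $0$ elsewhere. \qed
\enddemo

The same construction for $E^c$ gives a von Neumann algebra $\BB(E^c)$ with
$\A(E^c)\subset\BB(E^c)\subset N'$. Everything proved below for $E$ holds
equally for $E^c$.

\subheading{3.2. Compression of Araki duality}

\proclaim{Proposition 3.2.1} $\BB(E^c)'\subset\BB(E)$.
\endproclaim

\demo{Proof} Decompose $F=\bigoplus_k F_k$ into irreducible representations of
$\LL G$. Identify one vacuum summand $F_0$ with $H$, and let $e$ be the
projection onto it. For each $i$, map every $F_k$ unitarily onto its chosen
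copy localized in $I_i$, using the identity on $F_0$. This gives unitaries
$$
U_i:F\to\bigoplus_k H=H\otimes V,
$$
where $V$ has an orthonormal basis indexed by $k$.

The operator $U_iU_j^*$ is diagonal and its entries are transporters. By Lemma
3.1.2 it lies in $\BB(E)\,\bar\otimes\,B(V)$. Therefore the von Neumann
algebra
$$
\RR(E)=U_i^*\bigl(\BB(E)\,\bar\otimes\,B(V)\bigr)U_i
$$
does not depend on $i$. It contains $e$, and $e\RR(E)e=\BB(E)$.

For $g\in\LL_{I_i^c}G$ we have $U_i\pi(g)U_i^*=\pi_0(g)\otimes1$. Haag duality
therefore gives
$$
\pi(\LL_{I_i^c}G)'=U_i^*\bigl(\A(I_i)\,\bar\otimes\,B(V)\bigr)U_i\subset\RR(E).
$$
The left side contains $\F(I_i)$ and $\kappa$. As $i$ is arbitrary, $\RR(E)$
contains $\F(E)$ and $\kappa$.

Construct $\RR(E^c)\supset\F(E^c)$ in the same way, with the same $e$. By
(2.2),
$$
\RR(E^c)'\subset\F(E^c)'=\kappa^{-1}\F(E)\kappa\subset\RR(E).
$$
Since $e\in\RR(E^c)$, the commutant of $e\RR(E^c)e$ on $H$ is $e\RR(E^c)'e$.
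Hence
$$
\BB(E^c)'=e\RR(E^c)'e\subset e\RR(E)e=\BB(E). \qed
$$
\enddemo

\subheading{3.3. Averaging}

\proclaim{Proposition 3.3.1} There is a faithful normal conditional
expectation of $\A(E)'$ onto $\BB(E)'$.
\endproclaim

\demo{Proof} For an isometry $v\in W_\sigma$ and $y\in N'$, put
$\phi_v(y)=v^*yv$. For $x\in N$ we have $v^*yvx=v^*\sigma(x)yv=xv^*yv$, so
$\phi_v$ maps $N'$ into itself. It is a normal, unital, completely positive
$\BB(E)'$-bimodule map.

It is also faithful. The closed span of $NvH$ is invariant under $\A(E)$ and
$\A(E^c)$, so it equals $H$ by (3.1). If $\phi_v(y^*y)=0$, then $yNv=Nyv=0$,
and hence $y=0$.

Let ${\Cal K}$ be the convex hull of all the maps $\phi_v$, for all
$\sigma\in\Sigma$. Its members have all the properties just listed. The
$\phi_v$ form a compact subset of a finite-dimensional space of maps, so
${\Cal K}$ is compact. Moreover, ${\Cal K}$ is closed under composition. To see
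this, apply (3.3) to $u=vv'$. The $s_k$ commute with $y$, so
$$
\phi_{v'}(\phi_v(y))=u^*yu=\sum_k u_k^*yu_k ,
$$
and the $u_k^*u_k$ are non-negative scalars with sum $1$.

Let $v_1,\dots,v_p$ be isometries that together contain a basis of every
$W_\sigma$, and put $T=\frac1p\sum_j\phi_{v_j}$. Let $P\in{\Cal K}$ be a limit
point of the means $(T+\dots+T^k)/k$. Then $TP=PT=P$. If $y$ is in the range
of $P$, then $T(y)=y$ and $T(y^*)=y^*$. Expanding the commutators gives
$$
\frac1p\sum_j[y,v_j]^*[y,v_j]=T(y^*y)-y^*y .
$$
The map $P$ annihilates the right side and is faithful. So $y$ commutes with
every $v_j$, and hence with $\BB(E)$. Thus $P$ is a conditional expectation
onto $\BB(E)'$. \qed
\enddemo

\subheading{3.4. Detection of charges}

\proclaim{Proposition 3.4.1} Let $\ell\geq2$. If $\sigma\in\Sigma$ and
$\sigma\neq\id$, then $W_\sigma\cap\BB(E^c)'=0$.
\endproclaim

\demo{Proof} Suppose that $v\neq0$ lies in the intersection. Choose $i$ such
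that the $i$-th entry $\lambda$ of $\sigma$ is not $0$. Let $J$ and $\tilde J$
be the two gaps adjacent to $I_i$. Let $L$ be the interval formed by
$J,I_i,\tilde J$ and the endpoints of $I_i$, and write $\lambda_L$ for
$(\lambda^{(i)})_L$. The relation
$$
va=\lambda_L(a)v \tag 3.4
$$
holds for $a\in\A(I_i)$ because $v\in W_\sigma$. It holds for $a$ in $\A(J)$
or $\A(\tilde J)$ because $v\in M$. By strong additivity it holds for all
$a\in\A(L)$.

Let $w$ be a transporter for $E^c$ that carries $\omega$ from $J$ to
$\tilde J$. It lies in $\A(L)$ by Haag duality and in $\BB(E^c)$ by Lemma
3.1.2. Hence $wv=vw=\lambda_L(w)v$. It follows that the element
$\lambda_L(w)-w$ of $\A(L)$ vanishes on the closed span of $\A(L)'vH$.

By (3.4), the projection onto this non-zero subspace lies in
$\A(L)\cap\lambda_L(\A(L))'$, which is $\Bbb C$ by Theorem 2.1(d). So
$\lambda_L(w)=w$. Now (1.3) contradicts Lemma 2.2.1. \qed
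\enddemo

\subheading{3.5. The main theorem}

The hyperfinite factor of type III$_1$ is unique \cite{Ha}, so there is an
isomorphism $\tilde\rho:M\to N$. As in \cite{X}, let $\rho=\tilde\rho\iota$, an
endomorphism of $N$. For $\lambda\in\Delta$, we also write $\lambda$ for the
member $\lambda\otimes0\otimes\dots\otimes0$ of $\Sigma$. Following \cite{X},
the dual principal graph of $\xi(N)\subset N$ is the one whose even vertices
are the irreducible subsectors of the powers of $\bar\xi\xi$.

\proclaim{Theorem 3.5 (Xu)} Let $E$ be an $\ell$-interval and let
$\lambda\in\Delta$.
\roster
\item"(1)" The inclusion
$\pi_\lambda(\LL_EG)''\subset\pi_\lambda(\LL_{E^c}G)'$ is conjugate to
$\rho\lambda(\A(E))\subset\A(E)$. It is irreducible, and its statistical
dimension is
$$
\frac{S_{0\lambda}}{S_{00}}\cdot\frac1{S_{00}^{\ell-1}} .
$$
\item"(2)" As sectors of $\A(E)$,
$$
\align
[\bar\rho\rho]&=\sum_{\lambda_1,\dots,\lambda_\ell\in\Delta}
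N^0_{\lambda_1\cdots\lambda_\ell}\,[\lambda_1\otimes\dots\otimes\lambda_\ell],\\
[\rho\circ(\lambda_1\otimes\dots\otimes\lambda_\ell)]
&=\sum_{\nu\in\Delta}N^\nu_{\lambda_1\cdots\lambda_\ell}\,[\rho\nu].
\endalign
$$
\item"(3)" The inclusion in (1) has finite depth. Its dual principal graph is
the component of $(0,\dots,0)$ in the bipartite graph on
$\Delta^\ell\sqcup\Delta$ with $N^\nu_{\lambda\lambda_1\cdots\lambda_\ell}$
edges between $(\lambda_1,\dots,\lambda_\ell)$ and $\nu$.
\endroster
\endproclaim

\demo{Proof} For $\ell=1$ this is Theorem 2.1, so let $\ell\geq2$.

We first show that $M=\BB(E)$. Put $Q=\BB(E^c)'$, which contains $N$.
Proposition 3.3.1, applied to $E^c$, gives a faithful normal expectation
$P:M\to Q$. It is an $N$-bimodule map, so $P(W_\sigma)\subset W_\sigma\cap Q$.
This space is $0$ for $\sigma\neq\id$ by Proposition 3.4.1, and it is $\Bbb C$
for $\sigma=\id$. Hence $P(\BB_0)\subset N$, and $P(\BB(E))\subset N$ by
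normality. Proposition 3.2.1 now gives
$$
Q=P(Q)\subset P(\BB(E))\subset N .
$$
So $P$ is an expectation onto $N$, and $\BB(E^c)=\A(E)'$. Exchanging $E$ and
$E^c$, we obtain $\BB(E)=M$.

Next we compute $\bar\iota\iota$. For $v\in W_\sigma$ and $v'\in W_\tau$ we
have $P(v{v'}^*)\in\Hom(\tau,\sigma)$. This vanishes if $\sigma\neq\tau$. If
$\sigma=\tau$ it is a scalar, and it defines an inner product on $W_\sigma$
because $P$ is faithful. Choose an orthonormal basis of each $W_\sigma$ for
this inner product, and list all the basis vectors as $v_j\in W_{\sigma_j}$.
Then (1.2) holds on $\BB_0$, and by normality it holds on $M$. So $\iota$ has
finite index.

Let $\eta$ be an irreducible subsector of $\bar\iota\iota$. By Frobenius
reciprocity, its multiplicity is $\dim\Hom(\iota,\iota\eta)$. Take $x\neq0$ in
this space. By (1.2), some $P(xv_j^*)\in\Hom(\sigma_j,\eta)$ is non-zero, so
$[\eta]=[\sigma_j]$. Therefore
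$$
[\bar\rho\rho]=[\bar\iota\iota]=\sum_{\sigma\in\Sigma}(\dim W_\sigma)[\sigma].
$$
By (3.2), this is the first formula in (2).

By Lemma 3.1.1 and Theorem 2.1(d), the sectors $[\iota\nu]$, $\nu\in\Delta$,
are irreducible and distinct. By the same lemma, isometries that decompose
$\sigma_K$ into the $(\nu^{(1)})_K$ lie in $M$ and decompose $\iota\sigma$
into the $\iota\nu$. Applying $\tilde\rho$ gives the second formula in (2).

For (1), replace $\pi_\lambda$ by $\lambda^{(1)}$, which agrees with $\pi_0$
on $\LL_{E^c}G$. The inclusion becomes $\lambda(N)\subset M$, which we have
just seen to be irreducible. The isomorphism $\tilde\rho$ carries it to
$\rho\lambda(N)\subset N$. Its statistical dimension is $d(\rho)d_\lambda$.
Take dimensions in the first formula of (2), and use
$\sum_{\lambda_\ell}N^0_{\lambda_1\cdots\lambda_\ell}d_{\lambda_\ell}
=d_{\lambda_1}\cdots d_{\lambda_{\ell-1}}$. The result is
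$$
d(\rho)^2=\sum_{\lambda_1,\dots,\lambda_{\ell-1}}
d_{\lambda_1}^2\cdots d_{\lambda_{\ell-1}}^2=S_{00}^{-2(\ell-1)} .
$$

For (3), put $\xi=\rho\lambda$. By (2), for
$\sigma=\lambda_1\otimes\dots\otimes\lambda_\ell$ we have
$[\xi\sigma]=\sum_\nu N^\nu_{\lambda\lambda_1\cdots\lambda_\ell}[\rho\nu]$.
Also $[\bar\xi\rho\nu]=[\bar\lambda\,\bar\rho\rho\,\nu]$ is a sum of members
of $\Sigma$, and Frobenius reciprocity shows that the multiplicities are the
same numbers. So alternate multiplication by $\xi$ and $\bar\xi$, starting
from $\id$, produces the stated finite graph. \qed
\enddemo

\heading \S4. Conclusions \endheading

The proof establishes the identity $\A(E^c)'=\BB(E)$ first, and obtains the
index and the graphs from it. The fermions enter only in Proposition 3.2.1.
There we need to know that Fock space is some direct sum of the $\pi_\lambda$
containing $\pi_0$, but not which one. This is why the branching rules, the
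commuting $SU(m)$ and $U(1)$ theories and the level one case all drop out.
Beyond the results quoted in \S2, the group $SU(n)$ enters only through Lemma
2.2.1.

The method is less general than the one based on \cite{LX}, since it requires
an ambient theory in which multi-interval duality is already known. It would be
interesting to see which other models it reaches when the fermions are replaced
by another theory with this property. The inclusion in the ambient theory need
not have finite index, and it does not have finite index here.

\bigskip
\centerline{References}
\roster
\item"{[A]}" H. Araki, {\it On quasifree states of CAR and Bogoliubov
automorphisms}, Publ. RIMS, {\bf 6}, 385-442 (1970/71).
\item"{[B]}" M. Bischoff, {\it Generalized orbifold construction for conformal
nets}, arXiv:1608.00253.
\item"{[BDF]}" D. Buchholz, C. D'Antoni and K. Fredenhagen, {\it The universal
structure of local algebras}, Comm. Math. Phys., {\bf 111}, 123-135 (1987).
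\item"{[CHMP]}" H. Casini, M. Huerta, J. M. Mag\'an and D. Pontello,
{\it Entropic order parameters for the phases of QFT}, arXiv:2008.11748.
\item"{[FRS]}" K. Fredenhagen, K.-H. Rehren and B. Schroer, {\it Superselection
sectors with braid group statistics and exchange algebras II}, Rev. Math.
Phys., Special issue, 113-157 (1992).
\item"{[GF]}" F. Gabbiani and J. Fr\"ohlich, {\it Operator algebras and
conformal field theory}, Comm. Math. Phys., {\bf 155}, 569-640 (1993).
\item"{[GL]}" D. Guido and R. Longo, {\it The conformal spin and statistics
theorem}, Comm. Math. Phys., {\bf 181}, 11-35 (1996).
\item"{[GR]}" L. Giorgetti and K.-H. Rehren, {\it Braided categories of
endomorphisms as invariants for local quantum field theories},
arXiv:1512.01995.
\item"{[Gui]}" B. Gui, {\it Unbounded field operators in categorical extensions
of conformal nets}, arXiv:2010.03095.
\item"{[Ha]}" U. Haagerup, {\it Connes' bicentralizer problem and uniqueness of
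the injective factor of type III$_1$}, Acta Math., {\bf 158}, 95-148 (1987).
\item"{[He]}" A. Henriques, {\it Loop groups and diffeomorphism groups of the
circle as colimits}, arXiv:1706.08471.
\item"{[K]}" V. G. Kac, {\it Infinite dimensional Lie algebras}, 3rd edition,
Cambridge University Press, 1990.
\item"{[KLM]}" Y. Kawahigashi, R. Longo and M. M\"uger, {\it Multi-interval
subfactors and modularity of representations in conformal field theory}, Comm.
Math. Phys., {\bf 219}, 631-669 (2001).
\item"{[Ko]}" H. Kosaki, {\it Extension of Jones' theory on index to arbitrary
factors}, J. Funct. Anal., {\bf 66}, 123-140 (1986).
\item"{[L1]}" R. Longo, {\it Index of subfactors and statistics of quantum
fields I, II}, Comm. Math. Phys., {\bf 126}, 217-247 (1989) and {\bf 130},
285-309 (1990).
\item"{[L2]}" R. Longo, {\it Conformal subnets and intermediate subfactors},
Comm. Math. Phys., {\bf 237}, 7-30 (2003).
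\item"{[LRe]}" R. Longo and K.-H. Rehren, {\it Nets of subfactors}, Rev. Math.
Phys., {\bf 7}, 567-597 (1995).
\item"{[LRo]}" R. Longo and J. E. Roberts, {\it A theory of dimension},
K-Theory, {\bf 11}, 103-159 (1997).
\item"{[LX]}" R. Longo and F. Xu, {\it Topological sectors and a dichotomy in
conformal field theory}, Comm. Math. Phys., {\bf 251}, 321-364 (2004).
\item"{[O]}" OpenAI, {\it Strongly rational unitary vertex operator algebras
and conformal nets}, preprint, September 2026, github.com/openai/math.
\item"{[PP]}" M. Pimsner and S. Popa, {\it Entropy and index for subfactors},
Ann. Sci. \'Ecole Norm. Sup., {\bf 19}, 57-106 (1986).
\item"{[W]}" A. Wassermann, {\it Operator algebras and conformal field theory
III}, Invent. Math., {\bf 133}, 467-538 (1998); arXiv:math/9806031.
\item"{[X]}" F. Xu, {\it Jones-Wassermann subfactors for disconnected
intervals}, Commun. Contemp. Math., {\bf 2}, 307-347 (2000);
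arXiv:q-alg/9704003.
\endroster
\enddocument
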